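# Symmetry criterion for stable dynamical quantum phase transitions: From supercells to disordered chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical quantum phase transitions (DQPTs) are singularities in the time dependence of the Loschmidt rate function after a quench. They withstand weak randomness inside a supercell of fixed size, and simulations suggest that they also survive when the supercell becomes infinite. Here we resolve this order of limits problem for nondegenerate DQPTs in gapped free-fermion chains with any number of filled bands. In the symmetry classes A, AIII, BDI, D, DIII, AII and CII, we prove that the cusp survives all sufficiently weak symmetric perturbations, uniformly in the supercell size, and therefore survives ergodic disorder. In the classes AI, C and CI, we prove that an arbitrarily weak symmetric density wave removes it. As a first case study, we establish a DQPT in the disordered Kitaev chain at a disorder strength previously treated only numerically. As a second, we solve a Su-Schrieffer-Heeger chain with a random potential, in which every odd supercell has a cusp while the disordered limit is smooth.

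## I. Introduction

Quench experiments with trapped ions and ultracold atoms have made singularities in coherent time evolution accessible to observation [1]. These DQPTs [2] are defined through the Loschmidt amplitude
$$
\mathcal G(t)=\langle\psi|e^{-iHt}|\psi\rangle ,
$$
whose logarithm per site, the rate function, acts as a free energy density. In a clean chain, a cusp of the rate function comes from a Fisher zero at a real critical momentum. In two-band models, a change of topology across the quench enforces such zeros [3,4].

Mendl and Budich [5] asked whether these cusps survive disorder. They repeated a random configuration with period $\ell$ and observed that the phase vortices around Fisher zeros move continuously with the disorder strength. This protects a DQPT at fixed $\ell$. It gives no control as $\ell\to\infty$, because the Brillouin zone shrinks to a point. For that limit they presented numerical evidence in the Kitaev chain and left a proof open. Other studies of disordered free fermions have been mainly numerical [6,7]. Exact results are available for special models such as classical spin chains with random bonds [8].

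The present work shows that symmetry decides the question. First, we derive a necessary and sufficient criterion for stability uniformly in $\ell$, covering all ten Altland-Zirnbauer classes (Sec. II). Second, we treat two models beyond perturbation theory. For the Kitaev chain we prove that a DQPT survives at the parameters of the large-supercell simulations of Ref. [5] (Sec. III). For a Su-Schrieffer-Heeger (SSH) chain we prove that an arbitrarily weak random potential rounds a topologically enforced DQPT, although the cusp is present in arbitrarily large supercells (Sec. IV).

## II. Stability analysis for disordered chains

### A. Loschmidt amplitude in the supercell representation

We consider $n$ orbitals per site, Nambu components included. The single-particle Hamiltonians before and after the quench are $h^a=h_0^a+v^a$, with $a=i,f$. The clean parts $h_0^a$ are translation invariant, $h_0^i$ has a gap at zero energy, and all terms have range at most $R\ge1$. The couplings $\omega_j$ of site $j$ are the blocks $v^a_{j,j+r}$ with $0\le r\le R$, each of norm at most $\varepsilon$.

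Repeating $\omega_0,\dots,\omega_{\ell-1}$ periodically, with $\ell>R$, gives the Bloch matrices
$$
h^a_\ell(k)_{jj'}=\sum_m h^a_{j,j'+m\ell}\,e^{ik(j'+m\ell-j)} .
$$
Let $P$ be the projector onto the negative spectrum of $h^i_\ell(k)$, continued analytically to small $\operatorname{Im}k$. For complex time $z$ we define
$$
M_\ell(z,k)=1-P+Pe^{-izh^f_\ell(k)}P,\qquad D_\ell=\det M_\ell .
$$
The determinant depends on $k$ only through $w=e^{i\ell k}$. We set
$$
f_\ell(z,y)=\frac1{2\pi\ell}\int_0^{2\pi}\!dq\,\log|D_\ell(z,q+iy)|,\qquad g_\ell(t)=-f_\ell(t,0).\tag{1}
$$
This is the supercell rate function of Ref. [5]. For insulators, the conventional rate function is $2g_\ell$. We write $M^0$ and $D^0$ for the clean quantities with a single-site cell.

The symmetry class is fixed by the on-site symmetries shared by both clean Hamiltonians and the admitted perturbations. Time reversal $\mathcal T$ and particle-hole symmetry $\mathcal C$ are antiunitary, with $\mathcal Th\mathcal T^{-1}=h$ and $\mathcal Ch\mathcal C^{-1}=-h$. They have two consequences.

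**(S1)** *If $\mathcal T$ or $\mathcal C$ is present, then $D_\ell(z,-k)=D_\ell(z,k)$.*

With $\mathcal T$, the matrix $M_\ell(z,-k)$ is unitarily equivalent to $M_\ell(z,k)^T$. With $\mathcal C$, its transpose is unitarily equivalent to $P+(1-P)e^{izh^f_\ell(k)}(1-P)$. By Jacobi's identity for complementary minors, the determinant of this matrix is $e^{iz\operatorname{tr}h^f_\ell(k)}D_\ell(z,k)$. The trace is odd in $k$ and, since $\ell>R$, independent of $k$, so it vanishes. The same identities show that the zeros of $D^0$ come in pairs $\pm k$.

**(S2)** *If $\mathcal T^2=-1$ or $\mathcal C^2=+1$, then $D_\ell$ at $w=\pm1$ is the square of an entire function of $z$.*

These values of $w$ describe periodic and antiperiodic rings, which retain the symmetry. For $\mathcal T^2=-1$, choose a Kramers basis of $\operatorname{ran}P$. The matrix $m$ of $Pe^{-izh^f}P$ then obeys $m^T=J^TmJ$, with $J$ the symplectic unit. Hence $mJ$ is antisymmetric and $D_\ell=\operatorname{Pf}(mJ)^2$. For $\mathcal C^2=+1$, we use the standard formula $D_\ell=\langle\Omega|e^{-iz\hat H}|\Omega\rangle^2$ [9]. Here $\Omega$ is the Bogoliubov vacuum of $h^i$ and $\hat H=\frac12\hat\Psi^\dagger h^f\hat\Psi$, with $\hat\Psi$ the Nambu spinor.

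### B. General criterion for stable DQPTs

We call a clean DQPT at time $t_0$ *nondegenerate* if the real zeros of $D^0(t_0,\cdot)$ are simple and as few as symmetry permits:

- In classes A and AIII, there is one zero $k_c$. We put $n_c=1$.
- In the other eight classes, there is one pair $\pm k_c$ with $0<k_c<\pi$. We put $n_c=2$.

We also require transversality. If $\kappa(z)$ is the zero with $\kappa(t_0)=k_c$, then $\beta=\kappa'(t_0)$ must have nonzero imaginary part. For two-band models $h=\vec d\cdot\vec\sigma$, this says that $\hat d^i\cdot\hat d^f$ crosses zero with nonzero slope at $k_c$.

**Theorem 1.** *Consider a nondegenerate DQPT in class A, AIII, BDI, D, DIII, AII or CII. There are an interval $I$ around $t_0$ and a constant $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, every $\ell>R$ and every symmetric configuration,*
$$
g_\ell(t)=-\varphi_\ell(t)-\tfrac{n_c}{2}\,|\gamma_\ell(t)|,\qquad t\in I,\tag{2}
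$$
*with real-analytic $\varphi_\ell$ and $\gamma_\ell$. The function $\gamma_\ell$ has exactly one zero in $I$, located at $t_0+O(\varepsilon)$. There $g_\ell'$ jumps by $-n_c|\operatorname{Im}\beta|+O(\varepsilon)$. The error bounds are independent of $\ell$ and of the configuration.*

*If $(\omega_j)$ is stationary and ergodic, then $\varphi_\ell$ and $\gamma_\ell$ converge almost surely, with all derivatives, to nonrandom real-analytic functions. The same conclusions then hold for $g=\lim g_\ell$.*

The disorder may be correlated or quasiperiodic, and may enter both Hamiltonians. We prove the theorem in Secs. II C and II D, and its converse in Sec. II E. Constants denoted by $C$ or $C_1$ never depend on $\ell$ or on the configuration.

### C. Fisher zeros at complex momentum

We follow the zeros in a strip of complex momenta, in the spirit of the imaginary gauge field of Hatano and Nelson [10]. The width of the strip does not shrink with $\ell$.

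*Counting zeros.* Choose $\eta>0$ so small that, for $|\operatorname{Im}k|\le\eta$, the matrix $h_0^i(k)$ has no eigenvalue on the imaginary axis and $D^0(t_0,\cdot)$ has only its $n_c$ real zeros. Let $\Delta$ be a neighborhood of $t_0$ that $\kappa$ maps conformally onto a disk of radius $\delta\le\eta/4$ around $k_c$. For small $\delta$ and $z\in\overline\Delta$, the only zeros in the strip are $\kappa(z)$ and, if $n_c=2$, also $-\kappa(z)$. They are simple. With $\gamma_0=\operatorname{Im}\kappa$, Cramer's rule gives
$$
\|M^0(z,k)^{-1}\|\le C\,\big|\,|\operatorname{Im}k|-|\gamma_0(z)|\,\big|^{-1}.
$$
The clean supercell matrix $M^0_\ell$ is unitarily equivalent to $\bigoplus_mM^0(z,k+2\pi m/\ell)$, so its inverse obeys the same bound.

In the strip we have $\|v^a_\ell(k)\|\le C\varepsilon$. The Riesz formula for $P$ and Duhamel's formula therefore give $\|M_\ell-M^0_\ell\|\le C\varepsilon$. Consequently
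$$
M_\ell=M^0_\ell(1+Y),\quad \|Y\|\le\tfrac12,\qquad\text{whenever }\ \big|\,|\operatorname{Im}k|-|\gamma_0(z)|\,\big|\ge C_1\varepsilon .\tag{3}
$$
We take $C_1\varepsilon<\delta/20$. Then (3) holds on the lines $\operatorname{Im}k=\pm\eta$, with $\|Y\|=O(\varepsilon)$. On these lines $\operatorname{tr}\log(1+Y)$ is single valued, so $D_\ell$ has the clean winding numbers.

By the argument principle, $D_\ell(z,\cdot)$ has exactly $n_c$ zeros $k_\alpha$ in the strip, counted with multiplicity and modulo $2\pi/\ell$. By (3), they satisfy
$$
\big|\,|\operatorname{Im}k_\alpha|-|\gamma_0(z)|\,\big|<C_1\varepsilon .\tag{4}
$$

Jensen's formula says that $f_\ell(z,y)$ is piecewise linear in $y$, with a slope that increases by one at each $\operatorname{Im}k_\alpha$. Hence
$$
f_\ell(z,0)=\varphi_\ell(z)+\tfrac12\sum_\alpha|\operatorname{Im}k_\alpha|,\qquad
\varphi_\ell=\tfrac12\big[f_\ell(z,\eta)+f_\ell(z,-\eta)-n_c\eta\big].\tag{5}
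$$
The function $\varphi_\ell$ is harmonic on $\Delta$ and differs from its clean value by $O(\varepsilon)$.

*Excluding branch points.* If $n_c=1$, the zero is simple, so its position $w_\ell(z)$ in the $w$ plane is holomorphic.

If $n_c=2$, the two zeros could collide at $w=\pm1$ and produce a branch point in $z$. This is where symmetry enters. By (S1), $D_\ell$ is a holomorphic function of $x=w+1/w$ inside an ellipse, and it has a single simple zero there. Thus
$$
D_\ell=(x-X(z))\,B(z,x),
$$
with $X$ holomorphic and $B$ holomorphic and free of zeros.

The classes BDI, D, DIII, AII and CII are precisely those covered by (S2). Setting $x=\pm2$, we see that each function $X\mp2$ either vanishes identically or has only zeros of even order. Since $\Delta$ is simply connected, $X^2-4$ has a holomorphic square root. The two zeros are therefore $w_\ell^{\pm1}$, where
$$
w_\ell(z)=\tfrac12\Big(X+\sqrt{X^2-4}\Big)
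$$
is holomorphic and nonzero.

In both cases $\gamma_\ell=-\ell^{-1}\log|w_\ell|$ is harmonic on $\Delta$, and (5) becomes (2).

*Locating the cusp.* The two sets $\Delta_\pm=\{z\in\Delta:\pm\gamma_0(z)>C_1\varepsilon\}$ are connected. By (4), $\gamma_\ell$ has a fixed sign on each.

Suppose the two signs agreed. Then one of $\pm\gamma_\ell$ would lie within $3C_1\varepsilon$ of $|\gamma_0|$ throughout $\Delta$. In the coordinate $\kappa$, the function $|\gamma_0|$ vanishes at the center and has mean $\delta/\pi$ on the circle of radius $\delta/2$. Since $6C_1\varepsilon<\delta/\pi$, this contradicts the mean value property of $\gamma_\ell$.

After possibly reversing the sign of $\gamma_\ell$, we therefore have
$$
|\gamma_\ell-\gamma_0|\le3C_1\varepsilon\quad\text{on }\Delta .\tag{6}
$$
Interior estimates for harmonic functions give $\gamma_\ell'-\gamma_0'=O(\varepsilon)$ on a small real interval $I$. Since $\gamma_0(t_0)=0$ and $\gamma_0'(t_0)=\operatorname{Im}\beta\ne0$, the finite-$\ell$ part of Theorem 1 follows.

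### D. Limit of an infinite supercell

We use the following averaging principle. Let $Y[\omega]$ be an operator on the infinite chain that is covariant under translations and satisfies $\|Y\|\le\theta<1$. Assume that it is strongly continuous in $\omega$ for the product topology. Then, for stationary ergodic $\omega$, almost surely
$$
\frac1{2\pi\ell}\int_0^{2\pi}\!dq\,\operatorname{tr}\log\big(1+Y_\ell(q)\big)\;\longrightarrow\;\mathbb E\,\operatorname{tr}\langle0|\log(1+Y)|0\rangle .\tag{7}
$$

Indeed, the function $F(\omega)=\operatorname{tr}\langle0|\log(1+Y)|0\rangle$ is continuous on a compact space, hence uniformly continuous. By Bloch's theorem, the left side of (7) is the mean of $F$ over the $\ell$ translates of the periodized configuration. For any fixed window around the origin, all but boundedly many of these translates agree in that window with the translates of $\omega$. Birkhoff's theorem then gives (7).

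The operator $Y$ in (3) meets these assumptions. It is built from banded operators through uniformly bounded resolvents and norm-convergent series.

Applying (7) at $y=\pm\eta$ shows that $\varphi_\ell$ converges on a countable dense subset of $\Delta$. Applying it at $y=0$ shows, by (5), that $\gamma_\ell=|\gamma_\ell|$ converges on a countable dense subset of $\Delta_+$. Both sequences are uniformly bounded and harmonic. By Montel's theorem and unique continuation, they converge locally uniformly on all of $\Delta$, with all derivatives. The bound (6) passes to the limit, which completes the proof of Theorem 1. ∎

The same estimates bound the fluctuations seen in Ref. [5]. Let the $\omega_j$ be independent, let $t$ be a time without clean real zeros, and let $\varepsilon$ be small. Changing one $\omega_j$ changes $M_\ell$ by $O(\varepsilon)$ in trace norm, and hence $g_\ell(t)$ by $O(\varepsilon/\ell)$. The Efron-Stein inequality gives $\operatorname{Var}g_\ell(t)\le C\varepsilon^2/\ell$.

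### E. Avoided DQPTs in classes AI, C and CI

In the remaining classes, a Peierls-type modulation can annihilate the vortex pair.

**Theorem 2.** *Consider any nondegenerate DQPT in class AI, C or CI. There is an interval $I$ around $t_0$ with the following property. There are arbitrarily weak symmetric periodic perturbations $v^f$ of range one such that, whenever $\ell$ is a multiple of the period, $D_\ell(t,k)\ne0$ for all $t\in I$ and all real $k$. In particular, the rate function is real analytic on $I$.*

For the proof, choose a compact $I$ containing no other clean critical time. We keep $v^i=0$ and write $h=h_0^f$.

*Backscattering amplitudes.* The right and left null vectors of $M^0(t_0,\pm k_c)$ are unique up to scalars. They define normalized solutions $\psi_\pm(s)$ and $\chi_\pm(s)$ of the Schrödinger equation for $h(\pm k_c)$, with
$$
\psi_\pm(0),\ \chi_\pm(t_0)\in\operatorname{ran}P,\qquad \psi_\pm(t_0),\ \chi_\pm(0)\in\ker P .
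$$
Let $V$ be the block of a Hermitian perturbation that takes momentum $k_c$ to $-k_c$. To first order, it couples the null vectors through
$$
a(V)=-i\int_0^{t_0}\!\langle\chi_-(s),V\psi_+(s)\rangle\,ds,\qquad
a'(V)=-i\int_0^{t_0}\!\langle\chi_+(s),V^\dagger\psi_-(s)\rangle\,ds .
$$
By uniqueness, $\chi_\mp(s)\propto\mathcal T\psi_\pm(t_0-s)$ if $\mathcal T$ is present, and $\chi_\mp(s)\propto\mathcal C\psi_\pm(s)$ if $\mathcal C$ is present. Substitution gives
$$
a(\mathcal TV^\dagger\mathcal T^{-1})=\mathcal T^2a(V),\qquad a(-\mathcal CV^\dagger\mathcal C^{-1})=-\mathcal C^2a(V),\tag{8}
$$
and likewise for $a'$. In the classes covered by (S2), symmetry thus forbids backscattering. In AI, C and CI, symmetrizing a perturbation leaves $a$ and $a'$ unchanged.

*Independence of the amplitudes.* We show that the linear functionals $a$ and $\overline{a'}$ are independent, so that $aa'$ can be given any complex value. Put
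$$
\rho(s)=|\psi_+(s)\rangle\langle\chi_-(s)|,\qquad \rho'(s)=|\chi_+(s)\rangle\langle\psi_-(s)| .
$$
Both solve $i\dot\rho=\mathcal L\rho$, where $\mathcal L\rho=h(k_c)\rho-\rho h(-k_c)$.

The matrices $\rho(0)$ and $\rho'(t_0)$ lie in the block $(P,1-P)$, while $\rho(t_0)$ and $\rho'(0)$ lie in the block $(1-P,P)$. In particular, $\mathcal L\int_0^{t_0}\rho=i[\rho(t_0)-\rho(0)]\neq0$, and the same holds for $\rho'$.

Dependence would thus mean $\int_0^{t_0}\rho'=c\int_0^{t_0}\rho$ with $c\ne0$. Applying $\mathcal L$ and comparing blocks gives $\rho'(0)=-c\rho(t_0)$ and $\rho'(t_0)=-c\rho(0)$. Hence $\rho'(s)=-c\rho(s+t_0)$, and
$$
\rho(2t_0)=\rho(0),\qquad\int_0^{2t_0}\rho\,ds=0.\tag{9}
$$

If $\mathcal T$ is present, the time average of $\rho$ is a nonzero multiple of
$$
\sum_E|\Pi_E\psi_+(0)\rangle\langle\mathcal T\Pi_E\psi_+(t_0)|\ne0 ,
$$
where $\Pi_E$ are the spectral projectors of $h(k_c)$. This contradicts (9).

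In class C, if (9) holds, we first add an arbitrarily small term $\delta'\sin k$ to $h$. This term is symmetric and does not move the zeros of $D^0$. It multiplies $\rho(s)$ by $e^{-2i\delta's\sin k_c}$, so the first equality in (9) fails. Independence follows in all three classes.

*The density wave.* The numbers $c_\pm=\langle\chi_\pm(t_0),\partial_kM^0\,\psi_\pm(0)\rangle$ are nonzero because the zeros are simple. Choose $V$ with $aa'=-c_+c_-$. Choose $Q\in\pi\mathbb Q$ with $|Q-k_c|\le\varepsilon^2$, taking $Q=k_c$ if $k_c=\pi/2$. Let $v^f$ be the symmetrization of
$$
\varepsilon\Big[e^{-2iQ\hat\jmath}\,V\,\frac{\sin\hat k+\sin Q}{2\sin Q}+\text{h.c.}\Big],
$$
where $\hat\jmath$ and $\hat k$ are position and momentum. This operator is periodic, has range one, and changes momentum by $\pm2Q$. Before symmetrization, its block from $Q$ to $-Q$ is $\varepsilon V$, also when $Q=\pi/2$.

At time $t_0+\tau$, the null vectors at momenta $\pm Q+\xi$ are coupled to first order by
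$$
N=\begin{pmatrix}c_+(\xi-\beta\tau)&\varepsilon a'\\ \varepsilon a&c_-(\xi+\beta\tau)\end{pmatrix},\qquad
\det N=c_+c_-\,(\xi^2+\varepsilon^2-\beta^2\tau^2).
$$
Since $\beta$ is not real, $|\det N|\ge C^{-1}(\xi^2+\tau^2+\varepsilon^2)$ for real $\xi$ and $\tau$. Thus $\|N^{-1}\|\le C/\varepsilon$.

*Control of the remainder.* Suppose that $M_\ell u=0$ for a unit vector $u$, at a time $t_0+\tau\in I$ and a real momentum. Expand $u$ in clean momenta $k$, and let $d(k)$ be the distance from $k$ to $\{\pm k_c\}$.

We have $\|M^0_\ell u\|=O(\varepsilon)$. By nondegeneracy, the least singular value of $M^0$ is at least $C^{-1}(|\tau|+d(k))$. Therefore $\tau=O(\varepsilon)$ and $\|d\,u\|=O(\varepsilon)$. Near $\pm k_c$, the part $u^\perp$ of $u$ orthogonal to $\psi_\pm(0)$ also has norm $O(\varepsilon)$. It follows that the components $u_\pm(\xi)$ along $\psi_\pm(0)$, at momenta $\pm Q+\xi$ with $|\xi|\le\sqrt\varepsilon$, carry weight $1-O(\varepsilon)$.

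Now project $M_\ell u=0$ onto $\chi_\pm(t_0)$ at these momenta. The result is $N(u_+,u_-)^T=r$. Summed in square over $\xi$, the remainder $r$ has norm $O(\varepsilon^{3/2})$, because its contributions are as follows:

- Terms quadratic in $(\xi,\tau)$ contribute $O(\sqrt\varepsilon\,\|d\,u\|+\varepsilon^2)$.
- Terms containing $u^\perp$ contribute $O(\sqrt\varepsilon\,\|u^\perp\|)$.
- The dependence of the coupling on $(\xi,\tau)$ contributes $O(\varepsilon^{3/2})$.
- The detuning $Q-k_c$ and the second order in $v^f$ contribute $O(\varepsilon^2)$.
- If $k_c\ne\pi/2$, the coupling to momenta near $\pm3Q$ contributes $O(\varepsilon^2)$, since $d$ is bounded below there. If $k_c=\pi/2$, this coupling is already contained in $N$.

Hence $\|(u_+,u_-)\|=O(\sqrt\varepsilon)$, which is a contradiction for small $\varepsilon$. ∎

Together, Theorems 1 and 2 show that a nondegenerate DQPT is stable uniformly in $\ell$ if and only if its class is not AI, C or CI.

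## III. Disordered Kitaev chain

The model of Ref. [5] has unit hopping and pairing, and a random chemical potential $\mu_j$ with mean $6$. Its clean Bloch vector is $\vec d=(0,\sin k,\mu/2-\cos k)$. The clean reference quench, from Ref. [4], starts in the ground state at $\mu=0$, and we use this initial state.

The first DQPT occurs at $t_0=\pi/(4\sqrt2)\approx0.555$, with $\cos k_c=1/3$. It is nondegenerate, so Theorem 1 gives a cusp for weak disorder in the potential, hopping and pairing. The next result reaches the width $|\mu_j-6|\le\frac12$ used in the large-supercell simulations.

**Theorem 3.** *Let $(\mu_j)$ be any stationary ergodic sequence with values in $[5.5,\,6.5]$. Almost surely, $g_\ell$ converges uniformly on $[0.4,\,0.7]$ to a nonrandom function $g$. This function is not analytic: a derivative of finite order jumps at some time in $(0.4,\,0.7)$.*

To prove this, we split the determinant into two factors with one zero each. In the eigenbasis of the chiral operator, the Hamiltonians have off-diagonal blocks $\Lambda-S^T$ and $-S^T$. Here $S$ is the shift, and $\Lambda=\operatorname{diag}(\lambda_j)$ with $\lambda_j=\mu_j/2\in[2.75,3.25]$. An orthogonal transformation of one sublattice, followed by a sign change that only shifts $k$ by $\pi$, gives
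$$
h^i=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad h^f=\begin{pmatrix}0&K\\K^T&0\end{pmatrix},\qquad K=1+\Lambda S .
$$
The occupied states are the columns of $\Psi=(1,-1)^T/\sqrt2$.

Put $s=t/2$ and $U=e^{-ish^f}$, and write $U\Psi=(F,-F_2)^T/\sqrt2$. Since $U=U^T$, we have $\Psi^TU^2\Psi=\frac12(F^TF+F_2^TF_2)$. Since $U\sigma_zU=\sigma_z$ and $\Psi^T\sigma_z\Psi=0$, we have $F^TF=F_2^TF_2$. Therefore
$$
D_\ell(t,k)=\det F(s,k)\,\det F(s,-k),\qquad F=\frac{\sin\sqrt A}{\sqrt A}\,\mathcal F,\qquad \mathcal F=\Xi(A)+isK,
$$
where $A=s^2KK^T$ and $\Xi(x)=\sqrt x\cot\sqrt x$. For $s\in[0.2,0.35]$, the spectrum of $A$ lies in $(0,\pi^2/4)$. The first factor of $F$ thus contributes an analytic term, which converges by (7).

A diagonal similarity transformation replaces $\Lambda S$ by $\zeta S$ and $S^T\Lambda$ by $S^T\Lambda^2/\zeta$. Then $\det\mathcal F$ is a function of $\zeta^\ell$. Real momenta correspond to the circle $|\zeta|=\bar\lambda$, where $\bar\lambda$ is the geometric mean of the $\lambda_j$ in the supercell.

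Appendix A establishes the following facts, with margins independent of $\ell$ and of the configuration. Winding numbers are taken in the variable $\zeta^\ell$.

1. For all $s\in[0.2,0.35]$, $\det\mathcal F$ is holomorphic on $1\le|\zeta|\le7$. It has winding number $0$ on $|\zeta|=1$ and winding number $1$ on $|\zeta|=7$. On both circles, $\mathcal F$ is a fixed multiple of $1$ or $\zeta S$, respectively, times an operator $1+Y$ with $\|Y\|\le\theta<1$.
2. On circles near $|\zeta|=\bar\lambda$, the winding number is $0$ at $s=0.2$ and $1$ at $s=0.35$.

Let $\Phi_0(s)$ be the mean of $\ell^{-1}\log|\det\mathcal F|$ over $|\zeta|=1$. Let $\Phi_1(s)$ be the mean over $|\zeta|=7$, plus $\log(\bar\lambda/7)$. By the first fact there is exactly one zero in the annulus, and Jensen's formula gives
$$
g_\ell(2s)=(\text{analytic term})-2\max\{\Phi_0(s),\Phi_1(s)\}.
$$
The bounds persist in a fixed complex neighborhood of the $s$ interval. By (7) and Montel's theorem, both branches converge to real-analytic functions.

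By the second fact, the limit of $\Phi_1-\Phi_0$ is negative at $s=0.2$ and positive at $s=0.35$. It therefore has a zero of some finite odd order in between. The derivative of $g$ of that order jumps there. ∎

## IV. Quenched SSH chain with a random potential

We now show that independent random disorder can destroy a DQPT in class AI. Each cell contains two orbitals $a_j$ and $b_j$, and
$$
h^i=-\sum_j\big(|a_j\rangle\langle b_j|+\text{h.c.}\big),
$$
$$
h^f=\sum_j\Big[\big(|b_j\rangle\langle a_{j+1}|+\text{h.c.}\big)+v_j\big(|b_j\rangle\langle b_j|+|a_{j+1}\rangle\langle a_{j+1}|\big)\Big].
$$
The $v_j$ are independent and identically distributed.

The clean quench changes the winding number. It has $D^0=\cos t-i\sin t\cos k$ and $g=\log2-\log(1+|\cos t|)$. Weak real hopping disorder keeps the chain in class BDI and preserves the cusp at $t=\pi/2$, by Theorem 1. The potential behaves differently.

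**Theorem 4.**

*(a) If $v_j$ has a density, then for every odd $\ell$ the function $g_\ell$ almost surely has a cusp at $t=\pi/2$.*

*(b) If the density is smooth and compactly supported, however narrow, then $g_\ell(t)\to g(t)$ almost surely for each $t\in(0,\pi)$, and $g$ is infinitely differentiable on $(0,\pi)$.*

*(c) If $v_j$ is Cauchy distributed with center $0$ and width $\Gamma>0$, then for $t>0$ with $t\notin\pi\mathbb Z$ the almost sure limit is*
$$
g(t)=\Gamma t+\log2-\log\Big(\cosh\Gamma t+\sqrt{\sinh^2\Gamma t+\cos^2t}\Big).\tag{10}
$$
*The right side is real analytic for all $t>0$.*

### A. Finite supercells

Write $c=\cos t$, $\sigma=\sin t$ and $u_j=e^{-iv_jt}$. In the occupied orbitals $(a_j+b_j)/\sqrt2$, the Loschmidt matrix is symmetric and tridiagonal. Its diagonal entries are $c(u_{j-1}+u_j)/2$, and its off-diagonal entries are $-i\sigma u_j/2$.

In the variables $\psi_j$ and $p_j=u_{j-1}(c\psi_j-i\sigma\psi_{j-1})$, its null equation reads
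$$
\begin{pmatrix}\psi_{j+1}\\p_{j+1}\end{pmatrix}=\frac{B_j}{i\sigma}\begin{pmatrix}\psi_j\\p_j\end{pmatrix},\qquad B_j=\begin{pmatrix}c&\bar u_j\\u_j&c\end{pmatrix}.
$$
Let $T=\operatorname{tr}(B_{\ell-1}\cdots B_0)$. The determinant formula for periodic Jacobi matrices gives $|D_\ell|=2^{-\ell}\,|T-2(i\sigma)^\ell\cos\ell k|$. Integrating over $k$ yields
$$
g_\ell=\log2-\ell^{-1}\log\operatorname{spr}(B_{\ell-1}\cdots B_0),\tag{11}
$$
where spr denotes the spectral radius.

The trace $T$ is real because $\bar B_j=\sigma_xB_j\sigma_x$. For odd $\ell$, the product has determinant $-\sigma^{2\ell}$, so its spectral radius is
$$
|T|/2+\sqrt{T^2/4+\sigma^{2\ell}} .
$$
At $t=\pi/2$ every $B_j$ is off-diagonal, and hence $T=0$. The derivative $T'(\pi/2)$ is analytic in the $v_j$ and equals $-2\ell$ at $v=0$. It is therefore almost surely nonzero, which proves (a).

### B. Disordered limit

For independent, identically distributed invertible matrices with a finite second logarithmic moment, $\ell^{-1}\log\operatorname{spr}$ of the product converges almost surely to the top Lyapunov exponent [11]. Thus $g=\log2-L$ for $\sigma\ne0$, where $L$ is the exponent of the $B_j$.

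The matrices preserve the set of directions $(x,1)$ with $|x|=1$, which is a real projective line. Such a vector is stretched by $|1+cux|$ and mapped to the direction $x'$ given by
$$
\overline{x'}=\mathcal B(u,x)=u\,\frac{ux+c}{1+cux}.
$$
If this Markov chain has a unique stationary law $\nu_t$, the Furstenberg-Kifer formula [12] gives
$$
L(t)=\mathbb E\int\log|1+cux|\,d\nu_t(x).\tag{12}
$$

In cases (b) and (c), the density of $u$ on the circle is jointly smooth in the angle and in $t>0$. For fixed $x$, the map $u\mapsto\mathcal B(u,x)$ is a Blaschke product of degree two, and hence a smooth covering of the circle. The transition kernel is therefore smooth in $(t,x,x')$. The Markov operator is compact on continuous functions and depends smoothly on $t$.

Consider a real continuous function invariant under this operator. The sets on which it attains its maximum and its minimum are closed, contain arcs, and are mapped into themselves by every $B$ in the support. There are two cases:

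- If $c\ne0$, any such $B$ has eigenvalues $c\pm1$ of different moduli. Its powers attract all points but one to a single fixed point, which must then lie in both sets.
- If $c=0$, products of two matrices give rotations through an interval of angles. Both sets are then the whole circle.

In either case the function is constant. Since the Markov operator is a compact contraction, its eigenvalue $1$ is simple and isolated. Thus $\nu_t$ is unique and depends smoothly on $t$. As $|c|<1$, formula (12) proves (b).

For (c) we adapt the idea of Lloyd [13]. The phase $u$ has moments $\mathbb E\,u^m=r^{|m|}$, with $r=e^{-\Gamma t}$. Try for $\nu_t$ the Poisson measure with moments $\alpha^{|m|}$, where $\alpha\in(-1,1)$. The expectation of any function holomorphic on the closed bidisk is then its value at $(u,x)=(r,\alpha)$.

Applied to the powers of $\mathcal B$, this shows that the measure is stationary when $\alpha=\mathcal B(r,\alpha)$. A solution with $c\alpha\ge0$ and $|\alpha|\le r$ exists by the intermediate value theorem. For $b=1+cr\alpha\ge1$, the condition becomes
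$$
b^2-(1+r^2)\,b+r^2\sigma^2=0 .
$$
The smaller root is at most $r^2$, so
$$
b=r\Big(\cosh\Gamma t+\sqrt{\sinh^2\Gamma t+c^2}\Big).
$$
Equation (12) gives $L=\log b$, which is (10). ∎

For small $\Gamma$, Eq. (10) replaces the clean cusp $-|t-\pi/2|$ by the hyperbola $-\sqrt{(t-\pi/2)^2+(\pi\Gamma/2)^2}$.

## V. Concluding discussion

We have determined when the stability of a nondegenerate DQPT at finite supercell size carries over uniformly to the disordered limit. It does so when there is a single critical momentum, or when $\mathcal T^2=-1$ or $\mathcal C^2=+1$ forbids backscattering between the two critical momenta. This confirms the numerical finding of Ref. [5] for the Kitaev chain. The SSH example shows that cusps in arbitrarily large supercells do not by themselves imply a DQPT in the limit.

Several questions remain open. The threshold in Theorem 1 is not explicit, and Theorem 3 does not identify which derivative jumps at the full width $\frac12$. The general converse, Theorem 2, uses a periodic perturbation. Rounding by independent disorder is proved only for the model of Sec. IV. Interactions and higher dimensions are not covered.

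We end with the relation to other recent work. The three exceptional classes are those in which the maximal K-group that Gong and Ueda [14] assign to one-dimensional quench dynamics vanishes. Their work concerns crossings in the entanglement spectrum. Lin *et al.* [15] connected the boundary dependence of the rate function to zero modes of the Loschmidt matrix. Sedlmayr and Sirker [16] discussed bulk invariants of that matrix, including one for class D, and checked numerically that the associated edge modes withstand disorder. The protection expressed by (S2) and (8) is akin to that of the $\mathbb Z_2$ skin effect [17]. What we add to this topological picture is a proof of what happens to the bulk singularity of the rate function, together with the converse. The areas of Fisher zeros found by Vanhala and Ojanen [7] arise at strong disorder and without an initial gap, outside the scope of Theorem 1.

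## Appendix A: Estimates for the Kitaev chain

Throughout, $0.2\le s\le0.35$ and $7.5625\le\lambda_j^2\le10.5625$. We have
$$
\Xi(x)=1-\frac x3-\mathcal R(x),
$$
where the Taylor coefficients of $\mathcal R$ are positive, start with $1/45$ at order $x^2$, and have successive ratios below $\pi^{-2}$. Hence
$$
\|\mathcal R(A)\|\le\frac{x^2/45}{1-x/\pi^2}\qquad\text{for }\|A\|\le x<\pi^2 .
$$
In the transformed basis, $A=s^2(1+\zeta S)(1+S^T\Lambda^2/\zeta)$. For $1\le|\zeta|\le7$, its norm is at most $0.1225\times23.125<2.84$. Thus $\mathcal F$ is holomorphic on the annulus, $\|\mathcal R\|<0.26$, and
$$
\mathcal F=d+\Big(is-\frac{s^2}3\Big)\zeta S-\frac{s^2}{3\zeta}S^T\Lambda^2-\mathcal R,\qquad d=1+is-\frac{s^2}3(1+\Lambda^2).
$$

Two elementary facts fix the winding numbers. If a fixed phase times $\mathcal F$ has Hermitian part bounded below by a positive constant, then $\mathcal F$ is a fixed multiple of $1+Y$ with $\|Y\|<1$, and the winding number is $0$. If the term proportional to $\zeta S$ dominates the rest in norm, the winding number is $1$, because $\det(\zeta S)=\pm\zeta^\ell$.

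*The circle $|\zeta|=1$.* Multiply $\mathcal F$ by $e^{-i\pi/4}$ and take the Hermitian part. The diagonal term gives
$$
\frac1{\sqrt2}\Big[1+s-\frac{s^2}3(1+\lambda_j^2)\Big]\ge0.62 .
$$
The two hopping terms combine into the Hermitian part of
$$
e^{i\pi/4}\Big(s-\frac{s^2\Lambda^2}3+\frac{is^2}3\Big)\zeta S .
$$
Since $|s-s^2\lambda_j^2/3|\le0.1$ and $s^2/3\le0.041$, its norm is below $0.11$. The Hermitian part of $e^{-i\pi/4}\mathcal F$ is thus at least $0.62-0.11-0.26>0$. The winding number is $0$.

*The circle $|\zeta|=7$.* The coefficient of $S$ has modulus at least $7s\ge1.4$. The other terms have total norm at most $1.06+0.062+0.26<1.39$. The winding number is $1$.

*The physical circle.* Return to the original basis, where $\mathcal F=\Xi(A)+is+is\Lambda S$. Here $A$ is Hermitian, with spectrum in $[(1.75s)^2,(4.25s)^2]$.

At $s=0.2$, we have $\Xi(A)\ge\Xi(0.85^2)>0.74$, whereas $\|s\Lambda S\|\le0.65$. The Hermitian part of $\mathcal F$ is positive, so the winding number is $0$.

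At $s=0.35$, we have $0<\Xi(A)\le1-0.6125^2/3<0.875$, and hence $\|\Xi(A)+is\|<0.943$. The least singular value of $s\Lambda S$ is at least $0.9625$, so the winding number is $1$.

Both margins are uniform. They therefore persist for $|\zeta|/\bar\lambda$ in a fixed neighborhood of $1$.
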